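\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\setenumerate{label=(\arabic*),font=\normalfont}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}

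\title{Double fibrations of rational homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a submanifold of a product of two rational homogeneous manifolds which is smooth over both factors. Assuming nothing about the fibers, we show that $X$ meets a general translate of any Schubert cell in a variety of Euler characteristic $0$ or $1$. In particular, $X$ is a multiplicity-free linear section. We then classify such $X$ when the factors have Picard number one and one of them is a Grassmannian or a quadric. The only non-homogeneous examples are Ottaviani's $7$-fold and a series of Fano manifolds fibered in odd symplectic Grassmannians.
\end{abstract}

\maketitle

\section*{Introduction}

The contractions of a rational homogeneous manifold are smooth, and their fibers and targets are again homogeneous. Kanemitsu \cite{Kan} studied to what extent these properties characterize homogeneity. He classified the Fano $n$-folds of Picard number greater than $n-6$ which have them, and found essentially one exception. This is the projectivized Ottaviani bundle $X_0\subset\bQ^5\times\bQ^5$, a $\bP^2$-bundle over each factor.

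His motivation was the Campana--Peternell conjecture, of which Jiang and Li have recently given a proof \cite{JL}. They show that a rationally connected manifold is homogeneous if all its rational curves are free. That theorem does not describe manifolds with smooth contractions, since $X_0$ already contains non-free rational curves. The classification results of \cite{Sat,Wat,OSWW,Kan,ORS} all prescribe the fibers to be projective spaces or homogeneous manifolds. In this paper the fibers are arbitrary.

\begin{definition}
Let $Y$ and $Z$ be rational homogeneous manifolds. A \emph{double fibration} is a connected closed submanifold $X\subset Y\times Z$ whose projections $\pi\colon X\to Y$ and $p\colon X\to Z$ are smooth.
\end{definition}

Non-homogeneous fibers do occur. Let $\IG(i,2n)$ be the variety of $i$-dimensional isotropic subspaces of a symplectic space $\bC^{2n}$, and set
\[
X_{i,n}=\{(U,[z])\in\IG(i,2n)\times\bP^{2n-1}\mid z\in U^\perp\},\qquad 2\le i\le n-1.
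\]
This is a Fano manifold of Picard number two with two smooth contractions. The fibers of the second are odd symplectic Grassmannians (Proposition~\ref{prop:example}).

Our first result holds for all $Y$ and $Z$, of any type and Picard number.

\begin{theorem}\label{thm:cells}
Let $X\subset Y\times Z$ be a double fibration and $C$ a general translate of a Schubert cell of $Y\times Z$. Then $\chi(X\cap C)\in\{0,1\}$.
\end{theorem}

A subvariety is \emph{multiplicity-free} if its class is a sum of distinct Schubert classes. Together with a theorem of Brion \cite{Bri}, Theorem~\ref{thm:cells} gives:

\begin{corollary}\label{cor:free}
A double fibration $X$ and all fibers of $\pi$ and $p$ are multiplicity-free. Each of them has a flat degeneration to a reduced union of Schubert varieties. In the embedding given by any ample line bundle on $Y\times Z$, the manifold $X$ is a projectively normal linear section of $Y\times Z$.
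\end{corollary}

Our second result is a classification in all dimensions. We count projective spaces among the Grassmannians.

\begin{theorem}\label{thm:class}
Let $X\subset Y\times Z$ be a double fibration with $\rho_Y=\rho_Z=1$. Assume that $Z$ is a Grassmannian or a quadric. Then $X$ is one of the following:
\begin{enumerate}
\item a rational homogeneous manifold,
\item the $7$-fold $X_0$,
\item $X_{i,n}$ for some $2\le i\le n-1$.
\end{enumerate}
\end{theorem}

These results fall short of classifying all Fano manifolds with smooth contractions. We assume that the targets are homogeneous and that $(\pi,p)$ is an embedding. For the remaining $Z$ we obtain only Corollary~\ref{cor:free} and a further restriction on the fibers (Proposition~\ref{prop:ascent}). We do not use \cite{JL}.

The paper is organized as follows. In Sect.~1 we study the scalar product for which the Chern classes of the Schubert cells are orthonormal. In Sect.~2 we expand $c(T_X)$ in this basis. Smoothness of the two projections forces the sum of the coefficients to equal the sum of their squares, which proves Theorem~\ref{thm:cells}. In Sect.~3 we prove Theorem~\ref{thm:class} for projective spaces and quadrics, and in Sect.~4 for the other Grassmannians.

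\begin{convention}
We work over $\bC$, and $\chi$ is the topological Euler characteristic. For a vector space $V$, $\bP(V)$ is the space of lines in $V$. For a vector bundle $\sE$ on $Y$, $\bP_Y(\sE)$ is the bundle of rank one quotients. We often omit pullbacks of cohomology classes. Simple roots are numbered as in \cite{Bou}, and $\rho^\vee$ is half the sum of the positive coroots.
\end{convention}

\section{Preliminaries: Chern classes of Schubert cells}

\subsection{Two bilinear forms}
Let $M=G/P$, with Weyl group $W$ and longest element $w_0$. For $u\in W/W_P$, let $M_u^\circ$ be the Schubert cell and $M_u$ its closure. Let $c_u\in H^*(M,\bZ)$ be the Chern--Schwartz--MacPherson class of $M_u^\circ$. It is the pushforward of $c(T(-\log D))$ from a resolution of $M_u$ in which $M_u^\circ$ is the complement of a simple normal crossing divisor $D$. Set
\[
\langle\alpha,\beta\rangle=\int_M\frac{\alpha\,\beta}{c(T_M)}.
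\]

\begin{proposition}[{\cite{AM}, \cite[Section~7]{AMSS}}]\label{prop:csm}\hfill
\begin{enumerate}
\item We have $c_u=[M_u]+(\text{terms of smaller dimension})$, $\int c_u=1$ and $\sum_u c_u=c(T_M)$. The projection $G/B\to G/P$ pushes $c_w$ forward to $c_{wW_P}$.
\item Let $s$ be a simple reflection, acting on the ring $H^*(G/B)$ in the usual way. Let $\partial_s=q^*q_*$, where $q$ is the corresponding $\bP^1$-fibration. Then $c_{ws}=(\partial_s-s)c_w$ for all $w\in W$.
\item $\langle c_u,c_{w_0w}\rangle=\delta_{uw}$.
\end{enumerate}
\end{proposition}

In particular the $c_u$ form a basis of $H^*(M,\bZ)$. The coefficients in this basis have a well-known meaning.

\begin{lemma}\label{lem:coeff}
Let $\nu\colon X\to M$ be a closed submanifold, and write $\nu_*c(T_X)=\sum m_uc_u$. Then $m_u=\chi(X\cap gM^\circ_{w_0u})$ for general $g\in G$.
\end{lemma}

\begin{proof}
Let $N$ be the normal bundle of $X$. By Proposition~\ref{prop:csm}~(3), $m_u=\int\nu_*(c(N)^{-1})\,c_{w_0u}$. By Kleiman's theorem, the preimage $X'$ of $X$ in the resolution of $gM_{w_0u}$ is smooth, is transversal to the strata of $D$, and has normal bundle $N$. Hence $m_u=\int_{X'}c(T_{X'}(-\log D))=\chi(X'\setminus D)$.
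\end{proof}

Define an involution $\iota$ of $H^*(M,\bR)$ by $\iota(c_u)=c_{w_0u}$, and set $(\alpha,\beta)=\langle\alpha,\iota\beta\rangle$. The $c_u$ are orthonormal for this form, so it is positive definite. The map $\iota$ is an isometry of both forms.

Let $D_i\subset H^*(M,\bR)$ be the span of the classes of cycles of dimension at least $i$. Let $\cH_i=\cH_i(M)$ be the orthogonal complement of $D_{i+1}$ in $D_i$ with respect to $\langle\,,\rangle$.

\begin{proposition}\label{prop:iota}
We have $H^*(M,\bR)=\bigoplus_i\cH_i$. This sum is orthogonal for both forms, and $\iota$ acts on $\cH_i$ as $(-1)^i$.
\end{proposition}

\begin{proof}
We first show that $\iota$ preserves $D_i$ and acts on $D_i/D_{i+1}$ as $(-1)^i$. Pushforward from $G/B$ commutes with $\iota$ and maps $D_i$ onto $D_i$. So we may assume that $M=G/B$, of dimension $n$.

The operator $\partial_s-s$ preserves the filtration and induces $-s$ on the graded pieces. Hence the map $c_w\mapsto c_{ww_0}$ preserves the filtration and induces $(-1)^nw_0$. The diagram automorphism $-w_0$ of $G$ acts on $G/B$ and sends $c_w$ to $c_{w_0ww_0}$. The composite of these two maps is $\iota$. The ring $H^*(G/B,\bR)$ is generated by $H^2$, on which the composite of $w_0$ and $-w_0$ is $-1$. Thus $\iota$ induces $(-1)^n(-1)^{n-i}$ on $D_i/D_{i+1}$, as claimed.

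It follows that $\cH_i$ is also the orthogonal complement of $D_{i+1}$ in $D_i$ for the definite form. So it is $\iota$-stable and maps isomorphically onto $D_i/D_{i+1}$.
\end{proof}

\subsection{Numerical invariants in Picard number one}
Let $Y=G/P$ have Picard number one. We always take $G$ to be the simply connected cover of $\Aut^0(Y)$. By \cite{Dem}, this excludes exactly the presentations $B_n/P_n$, $C_n/P_1$ $(n\ge2)$ and $G_2/P_1$. Let $H$ be the ample generator, $\omega$ its weight and $r_Y$ the Fano index. Set
\[
\mu_Y=\omega(\rho^\vee),\qquad v_Y=\frac{|\omega|^2\,|\rho^\vee|^2}{\operatorname{rank}G},\qquad \Theta_Y=\frac{6\,r_Yv_Y}{\mu_Y},
\]
where the two norms come from a $W$-invariant scalar product and its dual.

\begin{lemma}\label{lem:height}
The space $\cH_1(Y)$ is spanned by $t_Y=(\mu_Y-H)\,c(T_Y)$, and $\langle t_Y,t_Y\rangle=-\chi(Y)v_Y$.
\end{lemma}

\begin{proof}
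Let $\lambda$ be a divisor class on $G/B$, and $s$ the reflection in a simple root $\alpha$. Proposition~\ref{prop:csm}~(2) gives $\int\lambda\, c_{ws}=\lambda(\alpha^\vee)+\int(s\lambda)\,c_w$. By induction, $\int\lambda\, c_w=(\lambda-w\lambda)(\rho^\vee)$. Hence
\[
\langle t_Y,c_u\rangle=(u\omega)(\rho^\vee).
\]
Since the reflection representation is irreducible, these numbers have mean $0$ and mean square $v_Y$. Thus $t_Y$ is orthogonal to $\cH_0=\bR\,c(T_Y)$. It is clearly orthogonal to $D_2$, so it spans the line $\cH_1$. Finally $\langle t_Y,t_Y\rangle=-(t_Y,t_Y)=-\sum_u\langle t_Y,c_u\rangle^2$.
\end{proof}

\begin{lemma}\label{lem:theta}
We have $\Theta_Y<2r_Y(2r_Y-1)$ unless $Y$ appears in the following table:
\[
\begin{array}{c|ccccccc}
Y&G_2/P_2&F_4/P_2&E_7/P_4&E_8/P_3&E_8/P_4&E_8/P_5&E_8/P_6\\ \hline
r_Y&3&5&8&13&9&11&14\\
2\mu_Y&10&42&96&182&270&220&168\\
\Theta_Y&252/5&1170/7&342&930&930&930&930
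\end{array}
\]
\end{lemma}

\begin{proof}
Write $r=r_Y$. Suppose that $G$ is simply laced, with Coxeter number $h$ and roots of square length $2$. Then $r|\omega|^2=2\mu_Y$ and $|\rho^\vee|^2=h(h+1)\operatorname{rank}G/12$. So $\Theta_Y=h(h+1)$, and the inequality means $h<2r-1$. This holds in type $A$, where $r=h$, and in type $D_n$, where $r\ge n+1$. For $E_6$, $E_7$, $E_8$ we have $h=12,18,30$, and the indices are
\[
(12,11,9,7,9,12),\quad(17,14,11,8,10,13,18),\quad(23,17,13,9,11,14,19,29).
\]

For $B_n/P_i$ we have $r=2n-i$ and $\Theta_Y=(2n+2)(2n+1)r/(r+1)$. For $C_n/P_i$ we have $r=2n+1-i$ and $\Theta_Y=(4n^2-1)r/(r-1)$. In both cases $r\ge n+1$, which gives the inequality.

For $F_4/P_1,\dots,F_4/P_4$, the triples $(r,\mu_Y,v_Y)$ are
\[
(8,11,39),\quad(5,21,117),\quad(7,15,117/2),\quad(11,8,39/2).
\]
For $G_2/P_2$ the triple is $(3,5,14)$.
\end{proof}

\section{Schubert classes of a double fibration}

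Let $\nu\colon X\to Y\times Z$ be a double fibration, with normal bundle $N$ of rank $d$. Let $T_\pi$ and $T_p$ be the relative tangent bundles, of ranks $f$ and $f'$. In the Grothendieck group of $X$,
\begin{equation}\label{eq:tangent}
T_X=T_\pi+T_Y=T_p+T_Z=T_\pi+T_p+N.
\end{equation}
All fibers are connected, since $Y$ and $Z$ are simply connected. We regard $F_y=\pi^{-1}(y)$ as a submanifold of $Z$ of codimension $d$.

\subsection{Proof of Theorem~\ref{thm:cells}}
Define $R\colon H^*(Y,\bR)\to H^*(Z,\bR)$, and $R'$ in the opposite direction, by
\[
R(\alpha)=p_*\bigl(\pi^*\alpha\cdot c(T_\pi)\bigr),\qquad R'(\beta)=\pi_*\bigl(p^*\beta\cdot c(T_p)\bigr).
\]
These are the maps induced on Chern classes by the Radon transforms of constructible functions.

\begin{lemma}\label{lem:radon}
The maps $R$ and $R'$ are adjoint for $\langle\,,\rangle$ and send $\cH_i$ to $\cH_i$. In particular they commute with $\iota$.
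\end{lemma}

\begin{proof}
By \eqref{eq:tangent}, $c(T_\pi)/c(T_Z)=c(T_p)/c(T_Y)$, which gives adjointness. Pullback by $\pi$ raises the dimension of a cycle by $f$, and multiplication by $c(T_\pi)$ lowers it by at most $f$. Thus $R(D_i)\subset D_i$, and likewise $R'(D_i)\subset D_i$. By adjointness both maps also preserve the orthogonal complements of the $D_i$. The last assertion follows from Proposition~\ref{prop:iota}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Write
\[
\gamma=\nu_*c(T_X)=\sum_{u,w}m_{u,w}\,c_u\times c_w,\qquad m_{u,w}\in\bZ.
\]
Integration gives $\sum m_{u,w}=\chi(X)$.

Since $c(T_\pi)=c(T_X)/c(T_Y)$, we have $R(\alpha)=\sum m_{u,w}\langle\alpha,c_u\rangle c_w$. So the relation $R\iota=\iota R$ means that $m_{w_0u,w_0w}=m_{u,w}$. By Proposition~\ref{prop:csm}~(3), it follows that $\langle\gamma,\gamma\rangle=\sum m_{u,w}^2$.

On the other hand, the self-intersection formula and \eqref{eq:tangent} give
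\begin{align*}
\langle\gamma,\gamma\rangle&=\int_X\frac{c(T_X)^2\,c_d(N)}{c(T_Y)\,c(T_Z)}=\int_Xc(T_\pi)\,c(T_p)\,c_d(N)\\
&=\int_Xc_f(T_\pi)\,c_{f'}(T_p)\,c_d(N)=\chi(X).
\end{align*}
Therefore $\sum m_{u,w}(m_{u,w}-1)=0$. Every summand is nonnegative, so $m_{u,w}\in\{0,1\}$. We conclude by Lemma~\ref{lem:coeff}.
\end{proof}

We use the following theorem of Brion.

\begin{theorem}[{\cite[Theorem~1 and its proof]{Bri}}]\label{thm:brion}
Let $X'$ be an irreducible multiplicity-free subvariety of $G/P$. The closure of its orbit in the Hilbert scheme contains the reduced union of the Schubert varieties occurring in $[X']$, and this union is Cohen--Macaulay. A globally generated line bundle on $G/P$ has no higher cohomology on $X'$, and all its sections on $X'$ extend to $G/P$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Apply Theorem~\ref{thm:cells} to the cells of dimension $d$. This shows that $X$ is multiplicity-free. The cells whose first or second factor is a point give the same for the fibers. Theorem~\ref{thm:brion} now gives the degenerations and projective normality.

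By standard monomial theory \cite{Lit}, the ideal of a reduced union of Schubert varieties, in the homogeneous coordinate ring of $Y\times Z$, is spanned by the standard monomials whose first factor vanishes on that union. So this ideal is generated in degree one. The Hilbert function is constant in the degeneration, and semicontinuity gives the same property for $X$.
\end{proof}

\subsection{The class of a fiber}

\begin{proposition}\label{prop:ascent}
Assume that $\rho_Y=1$ and $X\ne Y\times Z$. Then the stabilizer of each Schubert variety occurring in $[F_y]$ is a maximal parabolic subgroup.
\end{proposition}

\begin{proof}
Write $Z=G'/P'$, with Borel subgroup $B'$. Let $Z_w$ occur in $[F_y]$, and set $\Omega=Z_{w_0w}$. Then $\dim\Omega=d$ and $[F_y]\cdot[\Omega]=1$. Let $\ell$ be the Schubert line of $Y$. For a Schubert divisor $\Omega'\subset\Omega$, set $e(\Omega')=[X]\cdot[\ell\times\Omega']\ge0$.

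The variety $p^{-1}(\Omega)$ is irreducible and maps birationally to $Y$. This map is an isomorphism over a general translate of $\ell$. Hence, after general translations, $X\cap(\ell^\circ\times\Omega^\circ)$ is an affine line with $\sum e(\Omega')$ points removed. Theorem~\ref{thm:cells} gives
\begin{equation}\label{eq:one}
\sum_{\Omega'}e(\Omega')\le1.
\end{equation}

Suppose that $\Omega=P_s\Omega'$ for a minimal parabolic subgroup $P_s\supset B'$. We claim that $e(\Omega')>0$. Consider the irreducible variety
\[
I=\{(y,gB')\in Y\times G'/B'\mid F_y\cap g\Omega'\neq\emptyset\}.
\]
Its fiber over $y$ is a proper closed subset of $G'/B'$, because $\dim\Omega'<d$. This subset meets every fiber of $G'/B'\to G'/P_s$, because every translate of $\Omega$ meets $F_y$. Thus $I$ is a divisor. Since $p$ is surjective, $I$ maps onto $G'/B'$. So $\pi(p^{-1}(g\Omega'))$ is a divisor in $Y$ for general $g$, and the claim follows.

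By \eqref{eq:one}, at most one simple reflection shortens the coset $w_0w$ on the left. Equivalently, at most one lengthens $w$. Since $Z_w\ne Z$ there is exactly one, which is the assertion.
\end{proof}

\section{The case of projective spaces and quadrics}

\subsection{The manifolds $X_{i,n}$}

\begin{proposition}\label{prop:example}
For $2\le i\le n-1$, the variety $X_{i,n}$ is a double fibration. It is a Fano manifold of Picard number two, and it is not homogeneous.
\end{proposition}

\begin{proof}
The first projection is a $\bP^{2n-i-1}$-bundle. The second is equivariant for $\mathrm{Sp}_{2n}$, which is transitive on $\bP^{2n-1}$, so it is smooth. The anticanonical bundle is the restriction of $\cO(2n-i,2n-i)$. The fiber over $[z]$ is the variety of isotropic $i$-planes in $z^\perp$. This odd symplectic Grassmannian is not homogeneous \cite{Mih}, so neither is $X_{i,n}$.
\end{proof}

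\subsection{Numerical conditions}
From now on $Y=G/P$ has Picard number one, with $G$ as in Sect.~1.2, and $r=r_Y$. If $f=0$ and $\rho_Z=1$, then $X$ is the graph of an isomorphism. So we assume that $f>0$ and $X\ne Y\times Z$.

In the rest of this section $Z$ is $\bP^m=\bP(V)$, or a quadric $\bQ^m\subset\bP(V)$ with $m\ge3$. Let $L$ be its hyperplane class. For a quadric we put $l=\lceil m/2\rceil$.

\begin{lemma}\label{lem:linear}
Each $F_y$ is a linear subspace of $\bP(V)$.
\end{lemma}

\begin{proof}
For $\bP^m$ this is Corollary~\ref{cor:free}. The Schubert varieties of $\bQ^m$ of dimension $f$ have total degree $1$ if $f<m/2$, and total degree $2$ otherwise. So a non-linear $F_y$ is a smooth quadric whose span is not contained in $Z$. The spans then define a morphism from $Y$ to the affine variety of nondegenerate $(f+2)$-planes in $V$. This morphism is constant, which is absurd since the $F_y$ cover $Z$.
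\end{proof}

Write $F_y=\bP(S_y)$, where $S\subset V\otimes\cO_Y$ is a subbundle of rank $k=f+1$. Set $\sE=S^*$, so that $X=\bP_Y(\sE)$, and write $c_1(\sE)=jH$. Then $j>0$. The integer $j$ is the degree of $p_*[\pi^{-1}(\ell)]$ for a line $\ell\subset Y$. By Corollary~\ref{cor:free}, this class is a sum of distinct Schubert classes of dimension $k$. Therefore
\begin{equation}\label{eq:j}
j\le2,\quad\text{and } j=1\text{ unless }Z=\bQ^m\text{ and }k\ge l.
\end{equation}

Set $s=2\mu_Z+1$ and $k'=s-k$. The invariants of $Z$ are:
\[
\begin{array}{c|ccc}
Z&\bP^m&\bQ^{2l}&\bQ^{2l-1}\\ \hline
s&m+1&2l+1&2l+1\\
r_Z&s&s-1&s-2\\
12v_Z&s^2-1&s(s-1)&s(s+1)
\end{array}
\]

\begin{lemma}\label{lem:num}
The following equalities hold:
\begin{align}
2j\mu_Y&=kk',\label{eq:num1}\\
j(r-j)\,v_Y&=k(r_Z-k)\,v_Z.\label{eq:num2}
\end{align}
\end{lemma}

\begin{proof}
We first recall a standard consequence of Grothendieck--Riemann--Roch (cf.\ \cite{BCOV}). For a vector bundle $T$ of rank $n$,
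\[
\sum_i(-1)^i\,i\,\operatorname{ch}({\textstyle\bigwedge^i}T^*)\operatorname{td}(T)=-c_{n-1}+\frac n2\,c_n-\frac1{12}\,c_1c_n+\cdots.
\]
The Hodge bundles of a smooth projective family over a simply connected projective base are trivial, by the theorem of the fixed part. Hence
\[
\pi_*\bigl(c_1(T_\pi)c_f(T_\pi)\bigr)=0,\qquad p_*\bigl(c_1(T_p)c_{f'}(T_p)\bigr)=0.
\]
Here $c_1(T_\pi)=kL-jH$ and $c_1(T_p)=(r-j)H-(r_Z-k)L$. Let $\chi'$ be the Euler characteristic of a fiber of $p$, and write $p_*(Hc_{f'}(T_p))=\kappa L$. We obtain
\[
\pi_*(Lc_f(T_\pi))=jH,\qquad (r-j)\kappa=(r_Z-k)\chi'.
\]

By \eqref{eq:tangent},
\[
R't_Z=c(T_Y)\,\pi_*\bigl((\mu_Z-L)c(T_\pi)\bigr)=c(T_Y)\Bigl(k\mu_Z-\binom k2-jH\Bigr).
\]
This is a multiple of $t_Y$ by Lemmas~\ref{lem:height} and \ref{lem:radon}. So it equals $jt_Y$, and \eqref{eq:num1} follows. In the same way $Rt_Y=\kappa t_Z$. Adjointness now gives $\kappa\chi(Z)v_Z=j\chi(Y)v_Y$. Multiplying by $r-j$ and using $\chi'\chi(Z)=\chi(X)=k\chi(Y)$, we get \eqref{eq:num2}.
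\end{proof}

\begin{lemma}\label{lem:red}\hfill
\begin{enumerate}
\item If $Z=\bP(V)$, then the annihilators of the $S_y$ form a double fibration $X^\vee\subset Y\times\bP(V^*)$.
\item Let $Z=\bQ^m$ and $k\ge l$. Then $j=2$, and $(m,k)$ is $(2l,l+1)$ or $(2l-1,l)$. In the latter case $X=\widetilde X\cap(Y\times Z)$ for a double fibration $\widetilde X\subset Y\times\bQ^{2l}$ whose fibers over $Y$ are linear spaces $\bP^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Smoothness of $p$ means that no nonzero tensor of rank one in $S_y\otimes(V/S_y)^*$ annihilates the image of $T_yY\to\Hom(S_y,V/S_y)$. This condition is self-dual.

(2) A priori $(m,k)$ is $(2l,l+1)$, $(2l-1,l)$ or $(2l,l)$. Let $\widetilde V=V$ if $m$ is even, and let $\widetilde V$ be the orthogonal sum $V\oplus\bC$ if $m$ is odd. Each $S_y$ lies in a maximal isotropic subspace $\widetilde S_y\subset\widetilde V$. This gives a morphism $\varphi$ from $Y$ to a spinor variety $\bS$, which is nonconstant because the $F_y$ cover $Z$.

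In the first two cases $\det\sE=\varphi^*\cO(2)$. In the third case there are two choices $\varphi_\pm$, and $\det\sE=\varphi_+^*\cO(1)\otimes\varphi_-^*\cO(1)$. By \eqref{eq:j}, we get $j=2$ and $\varphi^*\cO(1)=\cO(H)$ in all cases.

Let $\widetilde X\subset Y\times\bQ^{2l}$ be the family of the $\bP(\widetilde S_y)$. We have $T_\bS=\bigwedge^2\widetilde S^*$. The map $\widetilde X\to\bQ^{2l}$ is smooth at $(y,[z])$ if and only if $T_yY\to z^\perp/\widetilde S_y$ is surjective. Equivalently, no nonzero $z\wedge z'\in\bigwedge^2\widetilde S_y$ annihilates the image of $T_yY$. Since $S_y$ has codimension at most one in $\widetilde S_y$, every decomposable bivector can be written with $z\in S_y$. For such $z$ the map factors as
\[
T_yY\to(z^\perp\cap V)/S_y\to z^\perp/\widetilde S_y.
\]
The second arrow is surjective, and so is the first because $p$ is smooth. Thus $\widetilde X$ is a double fibration.

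Suppose that $(m,k)=(2l,l)$. Applying \eqref{eq:num2} to $X$ and to $\widetilde X$ gives $l^2=(l+1)(l-1)$, a contradiction.
\end{proof}

It therefore suffices to study three cases:
\begin{enumerate}[label=(\alph*)]
\item $Z=\bP^m$, $j=1$ and $2\le k\le k'$;
\item $Z=\bQ^m$, $j=1$ and $2\le k\le l-1$, so that $k'\ge k+3$;
\item $Z=\bQ^{2l}$, $j=2$ and $k=l+1$, so that $k'=l$.
\end{enumerate}

\begin{lemma}\label{lem:rank}
In cases \textup{(a)}, \textup{(b)} and \textup{(c)} we have $k<r$.
\end{lemma}

\begin{proof}
Dividing \eqref{eq:num2} by \eqref{eq:num1} gives
\[
\Phi:=\frac{r-j}{r}\,\Theta_Y=\frac{12(r_Z-k)v_Z}{k'}.
\]
In case (a), $\Phi=s^2-1$. In case (b), $k'\ge(s+3)/2$, so
\[
\Phi\ge\frac{s(s^2-1)}{s+3}>s(s-3).
\]
In case (c), $\Phi=2(l-1)(2l+1)$, and in particular $r>2$.

Suppose that $k\ge r$. Then $\Phi\ge4r^2-1$ in cases (a) and (b), and $\Phi\ge2(r-2)(2r-1)$ in case (c). In each case $\Theta_Y\ge2r(2r-1)$. So $Y$ appears in the table of Lemma~\ref{lem:theta}.

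In case (c), \eqref{eq:num1} gives $2\mu_Y=l(l+1)/2$. Hence $Y=G_2/P_2$ and $l=4$. The two expressions for $\Phi$ are then $84/5$ and $54$, a contradiction.

In cases (a) and (b) we have $2\mu_Y=kk'$ with $r\le k\le k'$. The possibilities for $(k,k')$ are
\begin{gather*}
F_4/P_2\colon(6,7),\qquad E_7/P_4\colon(8,12),\qquad E_8/P_3\colon(13,14),\\
E_8/P_4\colon(9,30),\ (10,27),\ (15,18),\qquad E_8/P_5\colon(11,20).
\end{gather*}
For none of these $Y$ is $(r-1)\Theta_Y/r$ an integer, which excludes (a). In case (b), $s=k+k'$ is odd and $k'\ge k+3$. So $Y$ is $E_8/P_4$ or $E_8/P_5$, and $s\ge31$. Then $868<\Phi\le930\cdot10/11$, which is false.
\end{proof}

\subsection{The group action}

\begin{proposition}\label{prop:action}
In cases \textup{(a)}, \textup{(b)} and \textup{(c)}, the group $G$ acts linearly on $V$ so that $S_{gy}=gS_y$. In particular it preserves $Z$ and $X$.
\end{proposition}

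\begin{proof}
The bundles $\sE$ and $\sE^*(H)$ are globally generated. Indeed, $\sE^*(H)=\bigwedge^{k-1}\sE$ if $j=1$. In case (c), $\sE^*(H)$ is pulled back from the irreducible homogeneous bundle on $\bS$ attached to the other half-spin weight.

Let $\xi$ and $\xi'$ be the tautological divisors on $\bP_Y(\sE)\times_Y\bP_Y(\sE^*(H))$, and let $J\in|\xi+\xi'-H|$ be the incidence divisor. It is smooth, and adjunction gives
\[
(\xi+\xi'-H)-K_J=k(\xi+\xi')+(r-k)H.
\]
This divisor is ample by Lemma~\ref{lem:rank}. The direct image of $\cO_J(\xi+\xi'-H)$ on $Y$ is $\End(\sE)/\cO_Y$. So Kodaira vanishing gives $H^1(Y,\End\sE)=0$.

It follows that $g^*\sE\simeq\sE$ for all $g\in G$. Since $G$ is semisimple and simply connected, $\sE$ admits a $G$-linearization. As $p$ has connected fibers, $H^0(Y,\sE)=H^0(X,L)=V^*$. This proves the assertion.
\end{proof}

\begin{lemma}\label{lem:orbits}
In case \textup{(a)}, $G$ is transitive on $Z$. In cases \textup{(b)} and \textup{(c)}, $G$ is transitive on $Z$ or on a smooth hyperplane section of $Z$.
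\end{lemma}

\begin{proof}
Let $\Lambda\subset T^*Y\times T^*Z$ be the set of pairs $(\eta,\zeta)$ lying over a point of $X$ at which $\pi^*\eta=p^*\zeta$. Up to a sign this is the conormal bundle of $X$, so it is Lagrangian for the difference of the two symplectic forms. Since $\pi$ and $p$ are smooth, the projections $q_Y$ and $q_Z$ of $\Lambda$ are proper, and $\eta=0$ if and only if $\zeta=0$. Thus $C=q_Z(\Lambda)$ is a closed cone not contained in the zero section.

At a general point, the Lagrangian condition gives $(TC)^\perp=dq_Z(\ker dq_Y)$. A regular function on $T^*Z$ is locally constant on the complete fibers of $q_Y$. Its differential therefore vanishes on $(TC)^\perp$, and its Hamiltonian field is tangent to $C$. Applying this to the functions defined by vector fields on $Z$, we see that $C$ is stable under $\Aut^0(Z)$. Hence $C=T^*Z$ if $Z=\bP^m$, and $C$ contains all isotropic covectors if $Z=\bQ^m$.

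Let $(\eta,\zeta)\in\Lambda$, with $\zeta$ conormal to a $G$-orbit. Since $G$ preserves $X$, the covector $\eta$ is conormal to the $G$-orbit $Y$. So $\eta=0$ and $\zeta=0$. This settles (a).

For a quadric, it shows that the conormal spaces of a closed orbit contain no nonzero isotropic vector. So this orbit is $Z$ or a divisor. In the latter case the conformal structure $S^2\Omega_Z\to\cO(-2)$ identifies the square of its conormal bundle with $\cO(-2)$. The divisor is then a hyperplane section.
\end{proof}

\subsection{Classification}
By \cite{Dem}, the simple groups acting transitively on $\bP(V)$ are $\mathrm{SL}(V)$ and $\mathrm{Sp}(V)$. Those acting transitively on $\bQ^m$ are $\mathrm{Spin}(V)$, $G_2$ for $m=5$, and $\mathrm{Spin}_7$ for $m=6$.

\begin{proposition}\label{prop:P}
If $Z=\bP(V)$, then one of the following holds:
\begin{enumerate}
\item $Y=\Gr(k,V)$, and $S$ is the tautological bundle.
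\item $Y=\IG(i,V)$ for a symplectic form on $V$ and some $i\ge2$, and $S$ is $U$ or $U^\perp$, where $U$ is the tautological bundle.
\end{enumerate}
In particular, Theorem~\ref{thm:class} holds in this case.
\end{proposition}

\begin{proof}
The statement is invariant under replacing $X$ by $X^\vee$, and (1) holds if $k=1$. So we may assume that we are in case (a). Then $G$ is $\mathrm{SL}(V)$ or $\mathrm{Sp}(V)$. The stabilizer $P$ of $y$ is the stabilizer of a subspace $U$, which in the symplectic case is isotropic of dimension at least two. The only nonzero proper $P$-submodules of $V$ are $U$ and, in the symplectic case, $U^\perp$. One of them is $S_y$.
\end{proof}

\begin{proposition}\label{prop:Q}
If $Z=\bQ^m$, then $X$ is rational homogeneous or $X\simeq X_0$.
\end{proposition}

\begin{proof}
We begin with an observation on an orthogonal $G$-module $V_0$ whose quadric is a $G$-orbit. By the list above and our convention on $G$, there are three possibilities:
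\begin{itemize}
\item $G=\mathrm{Spin}(V_0)$, and $P$ is the stabilizer of an isotropic subspace $U$, which is not maximal if $\dim V_0$ is odd;
\item $G=G_2$, and $P=P_2$ stabilizes an isotropic plane $U\subset\bC^7$;
\item $G=\mathrm{Spin}_7$, and $P=P_1$ or $P_2$ stabilizes an isotropic subspace $U\subset\bC^8$, of dimension $4$ or $2$ respectively.
\end{itemize}
In each case $P$ is transitive on $\bP(U)$, and every nonzero $P$-submodule contains $U$. Moreover $U^\perp/U$ is zero or irreducible of dimension at least three. Hence $U$ is the only nonzero isotropic $P$-submodule of $V_0$.

Assume that we are in case (b) or (c), and that $G$ is not transitive on $Z$. By Lemma~\ref{lem:orbits}, $V$ is an orthogonal sum $V_0\oplus\bC$ with $V_0$ as above. We have $S_y\not\subset V_0$, because the $F_y$ cover $Z$. Also $S_y\cap V_0=U$, because $k\ge2$. The isotropic line $S_y/U\subset(U^\perp/U)\oplus\bC$ then projects onto a $P$-stable line in $U^\perp/U$. This is impossible.

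So $G$ is transitive on $Z$ and $S_y=U$. It follows that $G$ is transitive on $X$. In case (c) we see moreover that either $Y=\bS$, or $l=3$, $G=\mathrm{Spin}_7$ and $Y=\bQ^5$.

It remains to treat $(m,k)=(2l-1,l)$. We apply the above to the double fibration $\widetilde X$ of Lemma~\ref{lem:red}. If $Y=\bS$, then $X$ is the variety of all pointed maximal linear subspaces of $Z$, which is homogeneous. Otherwise $\widetilde X\to\bQ^6$ is a $\bP^2$-bundle, and so is its restriction $p\colon X\to\bQ^5$. Then $X$ is a Fano $7$-fold of Picard number two whose two contractions are $\bP^2$-bundles over $\bQ^5$. By \cite[Theorem~2.6]{Kan}, such a manifold is isomorphic to $X_0$.
\end{proof}

\section{The case of Grassmannians}

Let $Z=\Gr(e,V)$ with $e\ge2$ and $e'=\dim V-e\ge2$. We keep the assumptions $\rho_Y=1$, $f>0$ and $X\ne Y\times Z$. We write $\sigma_\lambda$ for the Schubert class of codimension $|\lambda|$ given by a partition $\lambda$ with at most $e$ rows and $e'$ columns.

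\begin{lemma}\label{lem:sub}
After possibly replacing $V$ by $V^*$, we have $F_y=\Gr(e,A_y)$ for a subbundle $A\subset V\otimes\cO_Y$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ascent}, each partition occurring in $[F_y]$ has a single corner, that is, it is a rectangle. The union of the corresponding Schubert varieties is connected and Cohen--Macaulay by Theorem~\ref{thm:brion}, hence connected in codimension one. The only two rectangles which differ by moving one box are $(2)$ and $(1,1)$. So either $[F_y]=\sigma_2+\sigma_{1,1}$, or $[F_y]=\sigma_\lambda$ for a rectangle with $a$ rows and $b$ columns.

We intersect with a general sub-Grassmannian $Z'\subset Z$. For general $y$, the intersection $F_y\cap Z'$ is smooth. The Schubert cells of $Z'$ are Schubert cells of $Z$, so Theorem~\ref{thm:cells} applies to them.

First take $Z'=\Gr(2,4)=\bQ^4$, and let $C\simeq\bC^4$ be a general translate of its open cell. A smooth surface of degree two in $Z'$ is a quadric or a pair of disjoint planes. In both cases it meets $C$ in a variety of Euler characteristic $2$. This excludes $\sigma_2+\sigma_{1,1}$.

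Next suppose that $[F_y]=\sigma_1$. Then $X$ is a divisor of bidegree $(1,1)$. For a general line $\ell\subset Y$, the smooth variety $X\cap(\ell\times Z')$ is the total space of a pencil of hyperplane sections. Its base locus is a smooth quadric $\bQ^2$. Let $\bQ^3$ be the general member lying over $\ell\setminus\ell^\circ$. We have $\chi(C\cap\bQ^3)=4-4=0$, and therefore
\[
\chi\bigl(X\cap(\ell^\circ\times C)\bigr)=\chi(C\setminus\bQ^3)+\chi(C\cap\bQ^2)=1+2=3.
\]
This excludes $\sigma_1$, so $a+b\ge3$.

Suppose that $a<e$ and $b<e'$, and take $Z'=\Gr(a+1,a+b+2)$. The Schubert variety of $Z'$ with class $\sigma_\lambda$ is the cone over the Segre variety $\bP^a\times\bP^b$. By Theorem~\ref{thm:brion}, $F_y\cap Z'$ is a smoothing of this cone. But its vertex is a rigid singularity for $a+b\ge3$ \cite{KL}, a contradiction.

Thus $a=e$ or $b=e'$, and by duality we may assume that $a=e$. Then $F_y$ degenerates to $\Gr(e,A_0)$ for some subspace $A_0\subset V$. The space of sections of the normal bundle of $\Gr(e,A_0)$ is $\Hom(A_0,V/A_0)$. So the translates of $\Gr(e,A_0)$ form a connected component of the Hilbert scheme, and the lemma follows.
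\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Propositions~\ref{prop:P} and \ref{prop:Q}, only the situation of Lemma~\ref{lem:sub} remains. Smoothness of $p$ means that
\begin{equation}\label{eq:surj}
T_yY\to\Hom(K,V/A_y)
\end{equation}
is surjective for every $y$ and every $e$-plane $K\subset A_y$. The same then holds for every line $K\subset A_y$. Hence the spaces $\bP(A_y)$ form a double fibration in $Y\times\bP(V)$, and Proposition~\ref{prop:P} applies.

Suppose that $Y=\IG(i,V)$ with $i\ge2$, and that $A$ is $U$ or $U^\perp$. Choose a plane $K_0\subset U_y$ and an $e$-plane $K$ with $K_0\subset K\subset A_y$. The symplectic form gives a surjection $\Hom(K,V/A_y)\to\Hom(K_0,K_0^*)$. It sends the image of $T_yY$ into the space of symmetric maps. This contradicts the surjectivity of \eqref{eq:surj}.

Therefore $Y=\Gr(\operatorname{rank}A,V)$, and $X$ is the variety of flags $K\subset A_y\subset V$, which is homogeneous.
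\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. Aluffi and L. C. Mihalcea, \emph{Chern--Schwartz--MacPherson classes for Schubert cells in flag manifolds}, Compos. Math. \textbf{152} (2016), 2603--2625.

\bibitem{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann and C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. \textbf{172} (2023), 3257--3320.

\bibitem{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. \textbf{165} (1994), 311--427.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{Bri} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Commutative algebra (Grenoble/Lyon, 2001), Contemp. Math. \textbf{331} (2003), 13--23.

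\bibitem{Dem} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{JL} T. Jiang and J. Li, \emph{Homogeneity of convex rationally connected varieties}, preprint, arXiv:2612.40929.

\bibitem{Kan} A. Kanemitsu, \emph{Extremal rays and nefness of tangent bundles}, Michigan Math. J. \textbf{68} (2019), 301--322; arXiv:1605.04680.

\bibitem{KL} S. L. Kleiman and J. Landolfi, \emph{Geometry and deformation of special Schubert varieties}, Compositio Math. \textbf{23} (1971), 407--434.

\bibitem{Lit} P. Littelmann, \emph{Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc. \textbf{11} (1998), 551--567.

\bibitem{Mih} I. A. Mihai, \emph{Odd symplectic flag manifolds}, Transform. Groups \textbf{12} (2007), 573--599.

\bibitem{ORS} G. Occhetta, E. A. Romano and L. E. Sol\'a Conde, \emph{Manifolds with two projective bundle structures}, arXiv:2001.06215.

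\bibitem{OSWW} G. Occhetta, L. E. Sol\'a Conde, K. Watanabe and J. A. Wi\'sniewski, \emph{Fano manifolds whose elementary contractions are smooth $\bP^1$-fibrations: a geometric characterization of flag varieties}, arXiv:1407.3658.

\bibitem{Sat} E. Sato, \emph{Varieties which have two projective space bundle structures}, J. Math. Kyoto Univ. \textbf{25} (1985), 445--457.

\bibitem{Wat} K. Watanabe, \emph{$\bP^1$-bundles over projective manifolds of Picard number one each of which admit another smooth morphism of relative dimension one}, arXiv:1201.3558.

\end{thebibliography}

\end{document}
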